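\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
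\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The critical Reynolds number for stability uniformly in the inviscid limit for the Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact threshold for the stability, uniformly in the viscosity $\ep$, of the constant equilibrium of the three dimensional Navier-Stokes-Poisson system. Let $R_*\in(0,\infty]$ be the radius of the largest ball of $\dot H^{1/2}$ in which the incompressible Navier-Stokes equations are globally well-posed. We show that a perturbation which is small in Sobolev norms, independently of $\ep$, stays small for all times if its incompressible part has $\dot H^{1/2}$ norm at most $R\ep$ with $R<R_*$. No spatial localization and no neutrality are needed. The condition $R<R_*$ is optimal, whether $R_*$ is finite or not. This extends a theorem of Rousset and Sun, which requires integrable data and an incompressible part much smaller than $\ep$ in $H^3$.
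\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous gas of electrons in a fixed uniform background of ions is governed by the Navier-Stokes-Poisson system
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\pt\rho+\dv(\rho u)=0,\\
\pt(\rho u)+\dv(\rho u\otimes u)-\ep\cL u+\na p(\rho)-\rho\na\phi=0,\\
\Delta\phi=\rho-1,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $x\in\R^3$, $\rho$ is the density, $u$ the velocity, $\na\phi$ the electric field and $\ep\in(0,1]$ the viscosity. We keep the normalization of \cite{RS}, namely $\cL=\Delta+\na\dv$ and $p(\rho)=\rho^2/2$. We write $\cP$ for the Leray projector, $\cP^\perp=\mathrm{Id}-\cP$ and $\na\phi_0=\na\Delta^{-1}(\rho_0-1)$. Our subject is the stability of the equilibrium $(\rho,u)=(1,0)$, with constants that do not depend on $\ep$.

For fixed viscosity, stability follows from parabolic methods which go back to Matsumura and Nishida \cite{MN}, see \cite{LMZ,Wa}. The neighborhood that they provide shrinks to a point as $\ep\to0$. For $\ep=0$, irrotational perturbations solve a quasilinear Klein-Gordon equation. Guo \cite{Guo} used the normal form method of Shatah \cite{Sh} to construct global solutions for small, localized, neutral data, and neutrality was removed in \cite{GMP}. More recently, Hou and Yin \cite{HY} obtained global solutions of quasilinear Klein-Gordon equations on $\R^3$ for data that are only small in a high Sobolev norm.

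The two regimes were connected by Rousset and Sun \cite[Theorem 1.1]{RS}. They proved that \eqref{NSP} has a global $H^3$ solution for every $\ep\in(0,1]$ if, for some $\si\ge5$, $N\ge\si+7$ and a small $\delta_0$,
\begin{equation}\label{RShyp}
\|(\rho_0-1,\na\phi_0,\cP^\perp u_0)\|_{W^{\si+3,1}\cap H^N}\le\delta_0,\qquad \|\cP u_0\|_{H^3}\le\delta_0\ep .
\end{equation}
They also gave uniform decay rates when $\cP u_0$ is bounded in a negative Sobolev space. A long time result in dimension two is due to Sun \cite{Su}. We do not know of any later weakening of \eqref{RShyp}.

The second condition in \eqref{RShyp} raises the question of how large the incompressible part can really be. The answer involves the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\pt V-\Delta V+\cP\dv(V\otimes V)=0,\qquad \dv V=0 .
\end{equation}
Following Rusin and \v Sver\'ak \cite{RuS}, we set
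\[
R_*=\sup\{R>0:\ \text{every mild solution of \eqref{NS} with }\|V(0)\|_{\dot H^{1/2}}<R\text{ is global}\}.
\]
By the Fujita-Kato theorem \cite{FK}, $R_*>0$. Deciding whether $R_*$ is finite is the regularity problem for \eqref{NS}. An announcement of unforced blow-up by Alp\"oge and Buckmaster is reported in \cite[Section 1.3]{LR}; nothing below depends on the answer. Our main result is the following.

\begin{thm}\label{thmmain}
Let $0<R<R_*$. There exist $\delta_0,C>0$, depending only on $R$, such that for every $\ep\in(0,1]$ and all data with
\begin{gather}
\delta:=\|(\rho_0-1,\na\phi_0,\cP^\perp u_0)\|_{H^{12}}+\|\cP u_0\|_{H^3}\le\delta_0,\label{small}\\
\|\cP u_0\|_{\dot H^{1/2}}\le R\ep,\notag
\end{gather}
the system \eqref{NSP} has a unique global solution with $(\rho-1,\na\phi,u)\in C([0,\infty),H^3)$. For every $s\in[3,12]$ for which the right-hand side is finite,
\begin{equation}\label{concl1}
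\sup_{t\ge0}\|(\rho-1,\na\phi,u)(t)\|_{H^s}\le C\|(\rho_0-1,\na\phi_0,u_0)\|_{H^s}.
\end{equation}
Moreover,
\begin{equation}\label{concl2}
\|(\rho-1,\na\phi,\cP^\perp u)\|_{L^2(\R_+,L^6\cap L^\infty)}\le C\delta^{2/9},\qquad
\|\cP u\|_{L^4(\R_+,L^6)}\le C\ep^{3/4}.
\end{equation}
\end{thm}

\begin{rmk}
Since $N\ge12$ in \eqref{RShyp}, this contains the existence statement of \cite{RS}. It goes further in three ways.

First, the $W^{\si+3,1}$ assumption is gone, and so is the neutrality condition $\int(\rho_0-1)=0$ which it implies. Second, $\|\cP u_0\|_{H^3}$ may be of size $\delta_0$ instead of $\delta_0\ep$. For instance $\cP u_0=\ep\la V_0(\la x)$ with $\la=c\ep^{-2/5}$ is allowed if $V_0\in H^3$, $\|V_0\|_{\dot H^{1/2}}\le R$ and $c,\ep$ are small; its vorticity is of order $\ep^{1/5}$. Third, the only quantity that is still compared with $\ep$ is scale invariant, and the Reynolds number $\ep^{-1}\|\cP u_0\|_{\dot H^{1/2}}$ may take any value below $R_*$.
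\end{rmk}

The range $R<R_*$ cannot be enlarged.

\begin{thm}\label{thmsharp}
Let $s\in[3,12]$. There are divergence free fields $u_0^\ep\in H^\infty$ such that, as $\ep\to0$,
\[
\|u_0^\ep\|_{H^s}\to0,\qquad \ep^{-1}\|u_0^\ep\|_{\dot H^{1/2}}\to R_*\in(0,\infty],
\]
while the solution of \eqref{NSP} with data $(1,u_0^\ep)$, whose lifespan we call $T_\ep$, satisfies
\[
\sup_{0\le t<T_\ep}\|(\rho^\ep-1,\na\phi^\ep,u^\ep)(t)\|_{H^s}\to\infty .
\]
\end{thm}

Taking $s=12$ in the two theorems gives a characterization.

\begin{cor}
For $R\in[0,\infty]$, consider the following property: whenever a family of data satisfies, as $\ep\to0$,
\[
\|(\rho_0^\ep-1,\na\phi_0^\ep,u_0^\ep)\|_{H^{12}}\to0,\qquad \limsup\ep^{-1}\|\cP u_0^\ep\|_{\dot H^{1/2}}\le R,
\]
the solutions are global for small $\ep$ and $(\rho^\ep-1,\na\phi^\ep,u^\ep)\to0$ in $L^\infty(\R_+,H^{12})$. This property holds if and only if $R<R_*$. In particular, it holds for all finite $R$ if and only if \eqref{NS} is globally well-posed in $\dot H^{1/2}$.
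\end{cor}

\begin{rmk}
The optimality concerns the Reynolds number. We do not claim that the exponent $12$ is optimal, nor that the solutions of Theorem \ref{thmsharp} become singular. For our non-localized data, decay is expressed by \eqref{concl2}; we do not improve the pointwise rates of \cite{RS} for localized data.
\end{rmk}

Theorem \ref{thmmain} is deduced from a statement which applies to any global solution of \eqref{NS}, however large.

\begin{thm}\label{thmK}
Let $K\ge1$. There exist $\delta_0,C>0$, depending only on $K$, with the following property. Let $\ep\in(0,1]$, assume \eqref{small} and $\|\cP u_0\|_{\dot H^{1/2}}\le K\ep$, and suppose that the solution $V$ of \eqref{NS} with $V(0)=\ep^{-1}\cP u_0$ is global with $\|V\|_{L^4(\R_+,L^6)}\le K$. Then the conclusions of Theorem \ref{thmmain} hold.
\end{thm}

Indeed, global mild solutions belong to $L^\infty(\R_+,\dot H^{1/2})\cap L^2(\R_+,\dot H^{3/2})$ by \cite{GIP}. By Gallagher's a priori estimate \cite{Ga}, for each $R<R_*$ the solutions with $\|V(0)\|_{\dot H^{1/2}}\le R$ form a bounded subset of this space, hence of $L^4(\R_+,L^6)$. So Theorem \ref{thmK} implies Theorem \ref{thmmain}.

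Theorem \ref{thmK} is related to the global low Mach number theorems of Danchin \cite{Da} and Fujii \cite{Fu}, in which the acoustic and incompressible velocities have comparable sizes. Here the acoustic velocity may be $\delta_0/\ep$ times larger than the incompressible one, and its dynamics is quasilinear.

Let us describe the proof. Unlike \cite{RS}, we do not introduce an auxiliary irrotational system. We split the solution into a part $U$, made of the acoustic modes with frequency below $\ep^{-2/23}$, and a remainder $Z$. We show that $U$ is small in the endpoint Strichartz space $L^2_tL^6_x$, and that $Z=O(\ep^{3/4})$ in the Serrin space $L^4_tL^6_x$. An interaction whose lowest frequency is carried by $Z$ is handled by the dissipation and Gr\"onwall's lemma, with no smallness of the Reynolds number. The other interactions are nonresonant, and a normal form removes them. For inviscid equations, the combination of a quartic energy estimate with an $L^2_t$ Strichartz bound is found in \cite{Zh,HY}.

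The incompressible part presents two difficulties. It is transported and stretched by the acoustic field, which is not integrable in time. However, the acoustic velocity is minus the time derivative of the electric field, up to quadratic terms. Its flow therefore stays close to the identity for all times, and we can use it as a system of coordinates. The resulting variable coefficients are treated as small multipliers, in the spirit of \cite{DM}. The second difficulty is that viscosity creates vorticity out of the waves, through a term $\ep(\rho^{-1}-1)\na\dv u$. The endpoint Strichartz estimate makes this term small compared with $\ep$ in $L^1_tL^3_x$, which is exactly critical for \eqref{NS}. In the new coordinates, $\cP u$ thus stays close to $\ep V(\ep t)$.

\medskip
\noindent\textbf{Organization of the paper.} Notations are fixed in Section 2. Section 3 contains the linear, bilinear and nonlinear estimates. Theorems \ref{thmK} and \ref{thmsharp} are proved in Sections 4 and 5. The appendix contains a composition estimate and the proofs of the bilinear lemmas.

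\section{Some notations}

\begin{itemize}
\item We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $(f,g)=\int f\cdot\bar g$. We set $\jb\xi=(1+|\xi|^2)^{1/2}$, $D=-i\na$ and $\Lambda=\jb D$. The constants in $\lesssim$ and $\approx$ are absolute, and those in $\lesssim_K$ depend only on $K$.

\item The letter $\cM$ stands for any (matrix) Fourier multiplier of order zero satisfying the Mikhlin conditions with absolute constants. It may change at each occurrence.

\item In Sections 3, 4 and 6, $\la,\mu,\nu$ belong to $\{1,2,4,\dots\}$, and $\nu\ll\mu$ means $\nu\le2^{-6}\mu$. The operator $P_{\le\la}$ has symbol $\chi(\xi/\la)$, where $0\le\chi\le1$ is smooth, radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We set $P_1=P_{\le1}$, $P_\la=P_{\le\la}-P_{\le\la/2}$ for $\la\ge2$, $f_\la=P_\la f$ and $\wt P_\la=\sum_{\la/4\le\mu\le4\la}P_\mu$. The symbol of $P_\la$ is $\varphi_\la$.

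\item We denote by $\la_*$ the largest dyadic number not exceeding $\ep^{-2/23}$, so that $\la_*^{23/2}\approx\ep^{-1}$. We set $f^L=P_{\le\la_*}f$ and $f^H=f-f^L$.

\item For a positive sequence $m=(m_\la)$, we define
\[
\|f\|_{H(m)}^2=\sum_\la m_\la^2\|f_\la\|_2^2,\qquad m'_\la=\frac{m_\la}{\max(1,\sqrt\ep\la)} .
\]
We call $m$ \emph{admissible} if $m_1=1$, $m'_{2\la}\ge\sqrt2\,m'_\la$, $m_{2\la}\le2^{12}m_\la$ and $\sup_\la\la^{-3}m_\la<\infty$. No constant will depend on this supremum. Two admissible weights are
\[
n_\la=\max\{\la^3,\min(\la^{12},\ep^{-1}\la^{1/2})\},\qquad \ell_\la=n_\la^{7/9}\la^{2/3}.
\]
They are piecewise powers of $\la$, with successive exponents $12,\frac12,3$ for $n$ and $10,\frac{19}{18},3$ for $\ell$; the breaks are at $\ep^{-2/23}$ and $\ep^{-2/5}$. In particular $\ell_\la/\la$ and $\ell'_\la/\la$ increase geometrically, and
\begin{equation}\label{weights}
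\ell_\la\ge\la^3,\qquad \ell_\la\approx\ell'_\la\approx\la^{10}\ \ (\la\lesssim\la_*),\qquad \la^{1/2}\le\ep n'_\la\ \ (\la>\la_*).
\end{equation}

\item To a symbol $\beta(\eta,\xi)$ we associate the bilinear operator
\[
T_\beta(f,F)(x)=(2\pi)^{-6}\iint e^{ix\cdot(\eta+\xi)}\beta(\eta,\xi)\hat f(\eta)\hat F(\xi)\,d\eta\,d\xi .
\]
\end{itemize}

\section{Preliminary estimates}

Let us set
\[
\vr=\rho-1,\quad E=\na\phi,\quad v=\cP u,\quad w=\cP^\perp u,\quad h=\Lambda|\na|^{-1}\vr,\quad W=(h,u),
\]
so that $\|W\|_{H^s}=\|(\vr,E,u)\|_{H^s}$. The system \eqref{NSP} becomes
\begin{equation}\label{eqW}
\pt W+i\Lambda J(D)W=G:=Q(W,W)+\cV,\qquad
J(\xi)=\frac1{|\xi|}\begin{pmatrix}0&\xi^\top\\ \xi&0\end{pmatrix},
\end{equation}
where
\[
Q(W,W)=-\big(\Lambda|\na|^{-1}\dv(\vr u),\ u\cdot\na u\big),\qquad \cV=\ep(0,\rho^{-1}\cL u).
\]
The nonlinear part of $\cV$ is $\cV'=\ep(0,\vartheta\cL u)$, with $\vartheta=\rho^{-1}-1$. Let $\Pi_\si$, $\si\in\{0,1,-1\}$, be the spectral projectors of $J(D)$. They are of type $\cM$, and $\Pi_0W=(0,v)$. We write $F^\si=\Pi_\si F$.

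For the energy estimates we need the usual symmetrizing variable $r=2(\sqrt\rho-1)$, for which $\vr=r+r^2/4$. With $\tilde h=\Lambda|\na|^{-1}r$ and $\wt W=(\tilde h,u)$, we have
\begin{gather}
\pt\wt W+i\Lambda J(D)\wt W=\wt G:=\wt Q(\wt W,\wt W)+\cV,\label{eqWt}\\
\wt Q(\wt W,\wt W)=-\Big(\Lambda|\na|^{-1}\big(u\cdot\na r+\tfrac12r\dv u\big),\ u\cdot\na u+\tfrac12r\na r-\tfrac14\na\Delta^{-1}r^2\Big).\label{Qt}
\end{gather}
We view $Q$ and $\wt Q$ as symmetric bilinear maps. Such a map is called \emph{standard} if its value on $(Y,Y)$ is a finite sum of terms $\cM(\cM Y\,\partial_j\cM Y)$. Since $\Lambda=\cM+\sum_j\cM\partial_j$, and since $|\na|\Lambda^{-1}$ is both of the form $\cM$ and of the form $\sum_j\partial_j\cM$, the maps $Q$ and $\Lambda^{-1}|\na|\wt Q$ are standard. So is $(1-P_1)\wt Q$.

\subsection{Linear estimates}
We use two Strichartz estimates for the Klein-Gordon group on $\R^3$, see \cite{KT,MNO}:
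\begin{equation}\label{Str}
\|e^{it\Lambda}f\|_{L^2(\R,L^6)}\lesssim\|f\|_{H^{5/6}},\qquad
\|e^{it\Lambda}f\|_{L^3(\R,L^6)}\lesssim\|f\|_{H^{2/3}} .
\end{equation}
Summing them over short time intervals, as in \cite{BC}, lets us treat the viscosity as a source term. Time norms are taken over $[0,T]$, and constants do not depend on $T$.

\begin{lem}\label{lemStr}
Let $F$ have spectrum in $\{|\xi|\le2\la\}$ and solve $(\pt\pm i\Lambda)F=f=f_1+f_2+f_3$. Then
\begin{multline}\label{Str1}
\la^{-5/6}\|F\|_{L^2L^6}\lesssim\|F(0)\|_2+\sqrt\ep\|\na F\|_{L^2L^2}\\
+\|f_1\|_{L^1L^2}+\ep^{-1/4}\|f_2\|_{L^{4/3}\dot H^{-1/2}}+\ep^{-1/2}\|f_3\|_{L^2\dot H^{-1}},
\end{multline}
and, for every $\ka>0$,
\begin{equation}\label{Str2}
\|F\|_{L^2L^6}\lesssim\ka^{-1/6}\la^{1/2}\|F(0)\|_2+\ka^{1/3}\la\|F\|_{L^2L^2}+\ka^{-2/3}\|f\|_{L^2L^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau>0$ and $I_k=[k\tau,(k+1)\tau]\cap[0,T]$. On $I_0$ we use Duhamel's formula from time $0$. On $I_k$, $k\ge1$, we use it from a time $t_k\in I_{k-1}$ at which $\|F(t_k)\|_2\le\tau^{-1/2}\|F\|_{L^2(I_{k-1},L^2)}$. We apply \eqref{Str} and H\"older's inequality in time, and take the $\ell^2$ norm in $k$. With $B=\min(\la^{5/6},\tau^{1/6}\la^{2/3})$, this gives
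\[
B^{-1}\|F\|_{L^2L^6}\lesssim\|F(0)\|_2+\tau^{-1/2}\|F\|_{L^2L^2}+\|f_1\|_{L^1L^2}+\tau^{1/4}\|f_2\|_{L^{4/3}L^2}+\tau^{1/2}\|f_3\|_{L^2L^2}.
\]
The choice $\tau=(\ka\la)^{-1}$, $f_3=f$ yields \eqref{Str2}. For \eqref{Str1}, we apply the inequality to each homogeneous block $|\xi|\approx2^j$, $j\in\mathbb Z$, with $\tau=\ep^{-1}2^{-2j}$. We then sum in $\ell^2_j$ by the Littlewood-Paley and Minkowski inequalities.
\end{proof}

In the next lemma $L^{q,4}$ is a Lorentz space in time. It is needed because our data and source are only in $L^3$.

\begin{lem}\label{lemheat}
The solution of $\pt a-\Delta a=\cP(f_1+f_2+f_3)$ satisfies
\[
\|a\|_{L^4L^6}+\|\na a\|_{L^{2,4}L^3}\lesssim\|a(0)\|_3+\|f_1\|_{L^{2,4}\dot W^{-1,3}}+\|f_2\|_{L^{4/3,4}L^2}+\|f_3\|_{L^1L^3}.
\]
\end{lem}

\begin{proof}
Since $t\mapsto\|\na e^{t\Delta}f\|_3$ is nonincreasing, its $L^{2,4}$ norm is the $L^4(dt/t)$ norm of $t^{1/2}\|\na e^{t\Delta}f\|_3$. The heat characterization of Besov spaces \cite[Chapter 2]{BCD} thus gives
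\[
\|e^{t\Delta}f\|_{L^4L^6}+\|\na e^{t\Delta}f\|_{L^{2,4}L^3}\lesssim\|f\|_{\dot B^{-1/2}_{6,4}}+\|f\|_{\dot B^0_{3,4}}\lesssim\|f\|_3 .
\]
This handles $a(0)$ and, as $L^{2,4}$ is normable, $f_3$. The gradient bound for $f_1$ follows by real interpolation from maximal regularity in $L^qL^3$, $1<q<\infty$. The three remaining bounds follow from Young's inequality in Lorentz spaces and from
\[
\|e^{t\Delta}\|_{\dot W^{-1,3}\to L^6}+\|\na e^{t\Delta}\|_{L^2\to L^3}\lesssim t^{-3/4},\qquad\|e^{t\Delta}\|_{L^2\to L^6}\lesssim t^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Bilinear estimates}
For $\nu\lesssim\mu$, let $\mathcal O_{\nu\mu}=\{|\eta|\le3\nu,\ \mu/5\le\jb\xi\le5\mu\}$. We write $\beta\in\Sigma(B)$ if
\[
|\partial_\eta^\alpha\partial_\xi^\gamma\beta|\le C_{\alpha\gamma}B(\nu/\mu)^{|\gamma|}\quad\text{on }\mathcal O_{\nu\mu}.
\]
Clearly $\Sigma(B)\Sigma(B')\subset\Sigma(BB')$. When $T_\beta$ acts on dyadic blocks $(f_\nu,F_\mu)$, we may insert cut-offs in $\Sigma(1)$ and assume that $\beta$ is supported in $\mathcal O_{\nu\mu}$. The next two lemmas are proved in the appendix.

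\begin{lem}\label{lembil}
Let $\beta\in\Sigma(B)$ be smooth and supported in $\mathcal O_{\nu\mu}$, and let $\cK=T_\beta(f,\cdot)$. Let $b$ be a scalar function and $p$ a scalar symbol with $|\partial^\gamma p|\le C_\gamma\mu^{1-|\gamma|}$. Then
\[
\|\cK\|_{L^2\to L^2}\lesssim B\nu^3\|f\|_6,\qquad
\|[\cK,b\,p(D)]\|_{L^2\to L^2}\lesssim B\nu^4\|f\|_6\|b\|_{W^{1,\infty}}.
\]
\end{lem}

\begin{lem}\label{lemphase}
For $\si_0=\pm1$ and $\si,\si'\in\{0,\pm1\}$, let $\Phi=\si_0\jb\eta+\si\jb\xi-\si'\jb{\xi+\eta}$. If $\nu\ll\mu$, or if $\si\si'\ne0$, then $1/\Phi\in\Sigma(\nu)$. If $\nu\ll\mu$ and $\si\ne\si'$, then $1/\Phi\in\Sigma(1/\mu)$.
\end{lem}

Lemma \ref{lemphase} is a variant of the known bounds for Klein-Gordon phases \cite{IP,RS} which records the gain from $\xi$ derivatives. It is used through the identity
\begin{equation}\label{NF}
(\pt+i\si'\Lambda)T_{q/(i\Phi)}(f,F)=-T_q(f,F)+T_{q/(i\Phi)}\big((\pt+i\si_0\Lambda)f,F\big)+T_{q/(i\Phi)}\big(f,(\pt+i\si\Lambda)F\big).
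\end{equation}

\subsection{Nonlinear estimates}
For fixed $\ep$, the local theory is classical, see \cite{MN} and \cite[Section 4]{RS}. Data with $W(0)\in H^3$ and $\inf\rho_0>0$ generate a unique solution with $W\in C([0,T],H^3)$ and $u\in L^2([0,T],H^4)$. It can be continued as long as $\|W\|_{H^3}$ and $\|1/\rho\|_\infty$ stay bounded. Consider such a solution. For $Y=W$ or $Y=\wt W$, we define
\begin{gather*}
U=(\Pi_1+\Pi_{-1})Y^L,\qquad Z=Y-U,\qquad S=\sum_\nu\nu^6\|U_\nu\|_6,\qquad\zeta=\|Z\|_6,\\
c_\la=\sum_{\mu\ge2^{-10}\la}\|Y_\mu\|_2,\qquad e_\la=\sum_{\mu\ge2^{-10}\la}\|\na Y_\mu\|_2 .
\end{gather*}
Unless we say otherwise $Y=W$, and then $Z=(h^H,w^H+v)$. The following quantities always refer to $W$:
\begin{gather*}
\cD_m^2=\ep\|\na u\|_{H(m)}^2+\ep\|\na h\|_{H(m')}^2,\qquad
\cE_m=\sup_{[0,T]}\|W\|_{H(m)}+\|\cD_m\|_{L^2},\\
g=S^2+\ep^{-3}\zeta^4+\cD_\ell^2 .
\end{gather*}
Until the end of Section 4.3 we make the bootstrap assumption
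\begin{equation}\label{boot}
\cE_\ell\le\ka,\qquad\|S\|_{L^2}\le1,\qquad\|\zeta\|_{L^4}\le3K\ep^{3/4},
\end{equation}
where $\ka$ is small in terms of $K$. It gives $\|g\|_{L^1}\lesssim_K1$ and $\|W\|_{H^3}\lesssim\ka$. By Bernstein's inequality and \eqref{weights},
\begin{equation}\label{acinfty}
\|\cM(h,w)\|_{L^6\cap L^\infty}\lesssim S+\sum_{\la>\la_*}\la^{1/2}\|\na W_\la\|_2\lesssim S+\la_*^{-19/2}\ep^{-1/2}\cD_\ell\lesssim S+\cD_\ell .
\end{equation}

\begin{lem}\label{lemtransfer}
Let $m$ be admissible. Then
\begin{equation}\label{transfer}
\|\tilde h-h\|_{H(m)}\lesssim\ka\|h\|_{H(m)},\qquad\|\na(\tilde h-h)\|_{H(m')}\lesssim\ka\|\na h\|_{H(m')}.
\end{equation}
For both choices of $Y$ we have
\begin{equation}\label{both}
S\lesssim\ka,\quad S^2+\ep^{-3}\zeta^4\lesssim g,\quad
\sum_\la m_\la^2c_\la^2\lesssim\|W\|_{H(m)}^2,\quad\ep\sum_\la(m'_\la)^2e_\la^2\lesssim\cD_m^2,
\end{equation}
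and, when $\la\lesssim\la_*$,
\begin{equation}\label{env}
c_\la\lesssim\ka\la^{-10},\qquad e_\la\lesssim\ka\la^{-9},\qquad\|e_\la\|_{L^2}\lesssim\ka\ep^{-1/2}\la^{-10}.
\end{equation}
\end{lem}

\begin{proof}
We have $h-\tilde h=\frac14\Lambda|\na|^{-1}r^2$. So \eqref{transfer} follows from Lemma \ref{lemcomp} with the weights $m_\la$ and $\la m'_\la$, together with $\|r^2\|_{\dot H^{-1}}\lesssim\|r\|_2\|r\|_3$. The same lemma gives
\[
\|P_\la(\tilde h-h)\|_6\lesssim\la\|P_\la r^2\|_2\lesssim\ka\|\vr\|_\infty\,\la/\ell_\la .
\]
Hence, replacing $W$ by $\wt W$ changes $S$ by $O(\|\vr\|_\infty)$ and $\zeta$ by $O(\la_*^{-9}\|\vr\|_\infty)$. Since $\la_*^{-9}\lesssim\ep^{3/4}$, and $\|\vr\|_\infty^2\lesssim\min(1,g)$ by \eqref{acinfty}, the second bound in \eqref{both} follows. The other bounds are consequences of \eqref{transfer}, \eqref{weights}, Bernstein's inequality and the geometric growth of the weights.
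\end{proof}

\begin{lem}\label{lemQ}
Let $\cQ$ be standard and $Y\in\{W,\wt W\}$. Then
\begin{align}
\|P_\la\cQ(Y,Y)\|_2&\lesssim\min\{\ka e_\la,\ \la Sc_\la+\la^{1/2}\zeta e_\la\},\label{Qa}\\
\sum_{\nu\le\min(\la,2\la_*)}\nu^5\|P_\nu\cQ(Y,Y)\|_6&\lesssim g+\la\sqrt{\ep g}.\label{Qc}
\end{align}
If $\la\ge2^{11}$ and $Y^>=\sum_{\mu>2^{-6}\la}Y_\mu$, then
\begin{equation}\label{Qb}
\|\wt P_\la\cQ(Y^>,Y^>)\|_2\lesssim\min\{\ka c_\la,\ Sc_\la+\la^{1/2}\zeta e_\la\}.
\end{equation}
\end{lem}

\begin{proof}
We expand in terms $\cQ(Y_\nu,Y_\mu)$ with $\nu\le\mu$. Only $\mu\ge\la/8$ contributes to \eqref{Qa}, and only $\nu\approx\mu$ when $\la\ll\mu$. For fixed $\mu\ge2$ we sum in $\nu$ and put $Y_\mu$ in $L^2$; the derivative costs at most $\mu$. For $\mu=1$ we put the differentiated factor in $L^2$. Placing the other factor in $L^\infty$ gives $\ka\|\na Y_\mu\|_2$.

Alternatively, we split that factor into its $U$ and $Z$ parts. The $Z$ part contributes $\la^{1/2}\zeta\|\na Y_\mu\|_2$, by Bernstein's inequality from $L^{3/2}$ to $L^2$. The $U$ part contributes $\la S\|Y_\mu\|_2$, because $\sum_\nu\nu\|\cM U_\nu\|_\infty\lesssim S$. This proves \eqref{Qa}. In \eqref{Qb} all pairs satisfy $\nu\approx\mu$. The derivative can then be placed on the factor measured in $L^\infty$, and we use also $\nu\|\cM Y_\nu\|_\infty\lesssim\ka$.

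For \eqref{Qc} we write $Y=U+Z$. The $UU$ terms contribute $O(S^2)$, since $B^5_{6,1}$ is an algebra. After $P_\nu$ is applied, the mixed terms are $O(\nu S\zeta)$ in $L^6$, as one sees by moving the derivative off $Z$ with Leibniz' rule. They contribute at most a constant times
\[
\la_*^{11/2}\la^{1/2}S\zeta\lesssim\ep^{1/4}\la^{1/2}g^{3/4}\le g+\la\sqrt{\ep g}.
\]
Finally, splitting the differentiated factor into $Z^L$ and $Z^H$, we get
\[
\|P_\nu(\cM Z\,\partial_j\cM Z)\|_6\lesssim\nu^{1/2}\la_*\zeta^2+\nu^{3/2}\zeta\|\na Z^H\|_2,\qquad
\|\na Z^H\|_2\lesssim\la_*^{-10}\ep^{-1/2}\cD_\ell .
\]
These terms contribute $O(\la_*^{13/2}\ep^{3/2}g^{1/2}+\ep^{1/4}g^{3/4})$, which is $O(g+\sqrt{\ep g})$.
\end{proof}

\begin{lem}\label{lemG}
For admissible $m$,
\begin{equation}\label{visc}
\ep^{-1/2}\|\Lambda^{-1}\cV'\|_{H(m)}\lesssim\ka\cD_m+\cD_\ell\|W\|_{H(m)},\qquad
\|\Lambda^{-1}\cV\|_{H(\ell)}\lesssim\sqrt\ep\,\cD_\ell .
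\end{equation}
Consequently,
\begin{gather}
\sum_{\nu\le\min(\la,2\la_*)}\big(\nu^5\|G_\nu\|_6+\nu^4\||\na|\wt G_\nu\|_6\big)\lesssim g+\la\sqrt{\ep g},\label{G6}\\
\|G_\la\|_{L^2L^2}\lesssim_K\ka\la^{-9}\qquad(\la\lesssim\la_*).\label{G2}
\end{gather}
\end{lem}

\begin{proof}
We separate the frequencies $\mu\ll\la$ of $u$ from the others, and for the latter we write $\vartheta\na^2u=\na(\vartheta\na u)-\na\vartheta\na u$. This yields
\[
\la^{-1}\|P_\la(\vartheta\cL u)\|_2\lesssim\|\vartheta\|_{W^{1,\infty}}\sum_{\mu>2^{-6}\la}\|\na u_\mu\|_2+\|\na u\|_\infty\|\wt P_\la\vartheta\|_2 .
\]
With Lemma \ref{lemcomp} and $\sqrt\ep\|\na u\|_\infty\lesssim\cD_\ell$, we obtain \eqref{visc}. In particular $\|\cV_\nu\|_2\lesssim\sqrt\ep\,\cD_\ell\,\nu^{-9}$ for $\nu\lesssim\la_*$. Now \eqref{G6} follows from \eqref{Qc}. The bound \eqref{G2} follows from \eqref{Qa}, \eqref{boot} and \eqref{env}, since the last gives $\|e_\la\|_{L^4}\lesssim\ka\ep^{-1/4}\la^{-19/2}$.
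\end{proof}

\section{Proof of Theorem \ref{thmK}}

We improve the three bounds in \eqref{boot} one after the other.

\subsection{Energy estimates}

\begin{prop}\label{propenergy}
Under \eqref{boot}, we have $\cE_m\lesssim_K\|W(0)\|_{H(m)}$ for every admissible $m$.
\end{prop}

\begin{proof}
Throughout this proof $Y=\wt W$, and $U,Z,S,\zeta,c_\la,e_\la$ refer to this choice. Let $\la_0=2^{11}$ and $d_\la=\min(1,\ep\la^2)$. For $\la\ge\la_0$ we have $\la c_\la\lesssim e_\la$, and we set
\[
y_\la=d_\la^{1/2}\la^{-1}e_\la+\sqrt\ep\|\na u_\la\|_2,\qquad
x_\la=g^{1/2}c_\la+\ka y_\la+\ep^{-1/2}\la^{-1}\|\wt P_\la\cV'\|_2 .
\]
Since $d_\la^{1/2}m_\la=\sqrt\ep\la m'_\la$, the bounds \eqref{both} and \eqref{visc} give
\begin{equation}\label{xy}
\sum m_\la^2y_\la^2\lesssim\cD_m^2,\qquad\sum m_\la^2x_\la^2\lesssim g\|W\|_{H(m)}^2+\ka^2\cD_m^2 .
\end{equation}
We call a term \emph{acceptable} if it is $O\big(x_\la^{1/2}(x_\la+y_\la)^{3/2}\big)$. For example, $x_\la(x_\la+y_\la)$ and $\ka y_\la^2$ are acceptable.

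\smallskip
\emph{Step 1: low frequencies.} The physical energy satisfies
\begin{equation}\label{phys}
\frac12\frac d{dt}\int\big(\rho|u|^2+\vr^2+|E|^2\big)+\ep\int\big(|\na u|^2+|\dv u|^2\big)=0 .
\end{equation}
Let $P=P_{\le\la_0}$. The functions $P\dv(\rho u)$, $P(u\cdot\na u)$ and $P(\rho^{-1}\cL u)$ are $O(\|\na u\|_2)$ in $L^2$, and $(P(\na\vr-E),\na P\vr)=\|\na Ph\|_2^2$. The equations therefore imply
\[
\frac d{dt}(Pu,\na P\vr)+\frac12\|\na Ph\|_2^2\le C\|\na u\|_2^2 .
\]
We add a small multiple of $\ep(Pu,\na P\vr)$ to the physical energy and call the sum $\cH_0$. Then $\cH_0\approx\|W\|_2^2$ and
\begin{equation}\label{H0}
\frac d{dt}\cH_0+c\ep\big(\|\na u\|_2^2+\|\na Ph\|_2^2\big)\le0 .
\end{equation}

\smallskip
\emph{Step 2: the energy of a block $\la\ge\la_0$.} By \eqref{eqWt} and \eqref{Qa},
\[
\frac d{dt}(u_\la,\na\tilde h_\la)+\|\na\tilde h_\la\|_2^2\le C\Big(\la^2\|u_\la\|_2^2+\ep\la^3\|u_\la\|_2\|\tilde h_\la\|_2+\la(\ka e_\la+\|\cV'_\la\|_2)\|Y_\la\|_2\Big).
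\]
Let $\cH_\la=\frac12\|Y_\la\|_2^2+\theta d_\la\la^{-2}(u_\la,\na\tilde h_\la)$, where $\theta>0$ is a small absolute constant. Then $\cH_\la\approx\|Y_\la\|_2^2$, and Young's inequality gives
\begin{equation}\label{Hla}
\frac d{dt}\cH_\la+c\big(\ep\|\na u_\la\|_2^2+d_\la\|\tilde h_\la\|_2^2\big)\le\big(\wt Q(Y,Y),P_\la^2Y\big)+Cx_\la y_\la .
\end{equation}

\smallskip
\emph{Step 3: structure of the cubic term.} Let $F=\wt P_\la Y$. By considering supports,
\begin{equation}\label{split}
\wt P_\la\wt Q(Y,Y)=2\sum_{\nu\ll\la}\wt P_\la\wt Q(Y_\nu,Y)+\wt P_\la\wt Q(Y^>,Y^>).
\end{equation}
We set $(b^0,b^1,b^2,b^3)=(r,u)$ and $\cA Y=(\Lambda r,\na u)$, so that $\cA=\cM|\na|$. We also introduce the real symmetric matrices $A_0(\xi)=\frac12|\xi|J(\xi)$ and $A_j(\xi)=\xi_j\,\mathrm{Id}$, $j=1,2,3$, which are linear in $\xi$. For $\nu\ll\la$ and $Y'$ with frequencies $|\xi|\approx\la$, $|\xi|\ge\la/16$, formula \eqref{Qt} gives
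\begin{equation}\label{para}
2\wt Q(Y_\nu,Y')=-i\sum_{j=0}^3b^j_\nu A_j(D)Y'+T_{q_0}(\cA Y_\nu,Y'),\qquad
|\partial_\eta^\alpha\partial_\xi^\gamma q_0|\lesssim\nu^{-|\alpha|}\la^{-|\gamma|}.
\end{equation}
Indeed, the factors $\jb{\xi+\eta}/|\xi+\eta|$ and $|\xi|/\jb\xi$ are $1+O(\la^{-2})$ as symbols, and their product equals $1$ at $\eta=0$. So the remainder involves $u_\nu$ only through $\na u_\nu$.

When \eqref{para} is paired with $P_\la^2Y$, only the self-adjoint part of $-iP_\la^2b^j_\nu A_j(D)$ matters. Its bilinear symbol is
\[
\tfrac i2\big(\varphi_\la^2(\xi)A_j(\xi+\eta)-\varphi_\la^2(\xi+\eta)A_j(\xi)\big),
\]
which vanishes at $\eta=0$. By Taylor's formula,
\begin{equation}\label{cubicLH}
2\big(\wt Q(Y_\nu,Y),P_\la^2Y\big)=\big(T_q(\cA Y_\nu,F),F\big),
\end{equation}
where $q$ obeys the same bounds as $q_0$ and is supported in $\mathcal O_{\nu\la}$. In particular $q\in\Sigma(1)$. After localization, $q_0$ and $q$ have kernels bounded in $L^1(\R^6)$, so they act boundedly from $L^\infty\times L^2$ to $L^2$.

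If $\ep\la^2>1$, it follows from \eqref{cubicLH} and \eqref{Qb} that the cubic term in \eqref{Hla} is $O(\ka c_\la^2)=O(\ka y_\la^2)$, which is acceptable. From now on $\ep\la^2\le1$, so that $\sqrt\ep\la c_\la\lesssim\sqrt\ep e_\la\le y_\la$. Put
\[
\Gamma=S+\la^{3/2}\zeta,\qquad\mathfrak r_\la=Sc_\la+\la^{1/2}\zeta e_\la+\|\wt P_\la\cV\|_2,
\]
and note that $\Gamma c_\la\lesssim\mathfrak r_\la$. The three quantities
\begin{equation}\label{acc}
\la^{1/2}\zeta c_\la e_\la,\qquad(gc_\la+\sqrt{\ep g}\,e_\la)c_\la,\qquad Sc_\la\mathfrak r_\la
\end{equation}
are acceptable. The first is $\lesssim(g^{1/2}c_\la)^{1/2}(\sqrt\ep e_\la)^{3/2}$, because $\zeta\lesssim\ep^{3/4}g^{1/4}$. The second is at most $x_\la(x_\la+y_\la)$. For the third we use the first one, $S\lesssim\min(\ka,g^{1/2})$ and $\|\wt P_\la\cV\|_2\lesssim\sqrt\ep\la(x_\la+y_\la)$.

We also need the equation of $F^\si$. Let $b^j_<=\sum_{\nu\ll\la}b^j_\nu$, so that $\|b^j_<\|_{W^{1,\infty}}\lesssim\Gamma$. We have $\Pi_\si A_j=p^\si_j\Pi_\si$, with the real scalar symbols $p_0^\si=\si|\xi|/2$ and $p_j^\si=\xi_j$. We cut these symbols off to $|\xi|\approx\la$, without changing them on the support of $\wt P_\la$. The kernel of $\Pi_\si\wt P_\la$ has first moment $O(1/\la)$, so its commutator with $b_<^j$ has norm $O(\Gamma/\la)$. Thus \eqref{split}, \eqref{para} and \eqref{Qb} yield
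\begin{equation}\label{eqF}
(\pt+i\si\Lambda)F^\si=-\cT_\si F^\si+O_{L^2}(\mathfrak r_\la),\qquad\cT_\si=i\sum_jb_<^j\,p_j^\si(D).
\end{equation}
Moreover $\|\cT_\si+\cT_\si^*\|_{L^2\to L^2}\lesssim\Gamma$, and the right-hand side of \eqref{eqF} is $O_{L^2}(\la\mathfrak r_\la)$.

\smallskip
\emph{Step 4: the terms \eqref{cubicLH}.} The contribution of $Z_\nu$, summed over $\nu\ll\la$, is $O(\la^{3/2}\zeta c_\la^2)$, which is acceptable. The contribution of $U_\nu$ is the sum of the terms $(T_q(\cA U_\nu^{\si_0},F^\si),F^{\si'})$ with $\si_0=\pm1$ and $\si,\si'\in\{0,\pm1\}$. To each of them we associate the correction
\[
(\cK F^\si,F^{\si'}),\qquad\cK=T_{q/(i\Phi)}(\cA U_\nu^{\si_0},\cdot).
\]
Lemmas \ref{lembil} and \ref{lemphase} give $\|\cK\|\lesssim\nu^5\|U_\nu\|_6$, so the corrections add up to $O(Sc_\la^2)$. By \eqref{NF}, their time derivatives cancel the cubic terms and leave two kinds of errors.

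In the first kind, $U_\nu^{\si_0}$ is replaced by $\Pi_{\si_0}\wt G^L_\nu$. By \eqref{G6}, the total is $O\big((g+\la\sqrt{\ep g})c_\la^2\big)$.

In the second kind, $F^\si$ or $F^{\si'}$ is replaced by the right-hand side of \eqref{eqF}. If $\si\ne\si'$, Lemma \ref{lemphase} improves the bound on $\cK$ to $\la^{-1}\nu^4\|U_\nu\|_6$, and the total is $O(Sc_\la\mathfrak r_\la)$. If $\si=\si'$, we use the identity
\[
(\cK\cT_\si F^\si,F^\si)+(\cK F^\si,\cT_\si F^\si)=([\cK,\cT_\si]F^\si,F^\si)+((\cT_\si+\cT_\si^*)\cK F^\si,F^\si).
\]
Since $\cT_\si$ is scalar, Lemma \ref{lembil} bounds this by $C\nu^6\|U_\nu\|_6\Gamma c_\la^2$. The total is again $O(Sc_\la\mathfrak r_\la)$. By \eqref{acc}, all these errors are acceptable.

\smallskip
\emph{Step 5: the term $(\wt Q(Y^>,Y^>),P_\la^2Y)$.} It is a sum over input frequencies $\mu\approx\mu'$, both larger than $2^{-6}\la$. We split each of the three factors into $U$ and $Z$. If $Z$ occurs, we put it in $L^6$ and use Bernstein's inequality on the last factor. The total is then $O(\la^{1/2}\zeta c_\la e_\la)$.

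What remains is a sum of terms
\[
\big(\cM U_\mu^{\si_0}\,\partial_j\cM U_{\mu'}^\si,\ \cM P_\la^2U^{\si'}\big),\qquad\si_0,\si,\si'=\pm1 .
\]
We define the correction by replacing the product with $T_{1/(i\Phi)}$. By Lemmas \ref{lembil} and \ref{lemphase}, the resulting trilinear form has norm $O(\mu^5)$ when either of the first two arguments is measured in $L^6$ and the other two in $L^2$. Since $\sum_{\mu\gtrsim\la}\mu^5\|U_\mu\|_6\lesssim S/\la$, the corrections add up to $O(Sc_\la^2)$, and the errors in which the equation acts on the third argument are $O(Sc_\la\mathfrak r_\la)$. When it acts on one of the first two arguments, we measure that argument in $L^6$ and use \eqref{G6}. This gives
\[
\sum_{\mu'>2^{-6}\la}(g+\mu'\sqrt{\ep g})\|Y_{\mu'}\|_2\,c_\la\lesssim(gc_\la+\sqrt{\ep g}\,e_\la)c_\la .
\]
These errors are acceptable as well.

\smallskip
\emph{Step 6: summation.} Let $\mathcal I_\la$ be the real part of the sum of the corrections, with $\mathcal I_\la=0$ if $\ep\la^2>1$, and let
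\[
\cH=\cH_0+\sum_{\la\ge\la_0}m_\la^2(\cH_\la+\mathcal I_\la).
\]
Since $|\mathcal I_\la|\lesssim\ka c_\la^2$, Lemma \ref{lemtransfer} shows that $\cH\approx\|W\|_{H(m)}^2$. It also shows that the weighted sum of the dissipative terms in \eqref{H0} and \eqref{Hla} is $\gtrsim\cD_m^2$. We sum the inequalities in their time-integrated form; the series converge because $m_\la=O(\la^3)$. By \eqref{xy} and Young's inequality we find, for small $\ka$,
\[
\cH(t)+c\int_0^t\cD_m^2\le\cH(0)+C\int_0^tg\,\cH .
\]
Since $\|g\|_{L^1}\lesssim_K1$, Gr\"onwall's lemma ends the proof.
\end{proof}

We have $n_\la\le\la^{12}$ and $n_\la\le\la^3+\ep^{-1}\la^{1/2}$. The data of Theorem \ref{thmK} therefore satisfy $\|W(0)\|_{H(n)}\lesssim K$, and H\"older's inequality gives $\|W(0)\|_{H(\ell)}\lesssim K^{7/9}\delta^{2/9}$. Hence there is $C_1=C_1(K)\ge1$ such that
\begin{equation}\label{En}
\cE_n\le C_1,\qquad\cE_\ell\le C_1\delta^{2/9}.
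\end{equation}

\subsection{Dispersive estimates}
We return to $Y=W$.

\begin{prop}\label{propS}
Under \eqref{boot}, we have $\|S\|_{L^2}\lesssim_K\ka$.
\end{prop}

\begin{proof}
Fix $\la\le2\la_*$ and $\si'=\pm1$. We expand $P_\la Q(W,W)$ over the pairs $\nu\le\mu$, where $\mu\ge\la/8$, and write it as $N_\la+N'_\la$. The part $N_\la$ collects the terms $P_\la Q(U_\nu,W_\mu)$ with $\nu\ll\mu$, and the terms $P_\la Q(U_\nu,U_\mu)$ for the other pairs. In all of them $\mu\lesssim\la_*$. The part $N'_\la$ collects the terms $P_\la Q(Z_\nu,W_\mu)$, and the terms $P_\la Q(U_\nu,Z_\mu)$ with $2^{-6}\mu<\nu\le\mu$.

We begin with $N'_\la$. After summation in $\nu$, it consists, for each $\mu$, of boundedly many terms $P_\la Q(Z',\cM W_{\mu'})$. Here $Z'=\cM Z$ has frequencies $\lesssim\mu$, and $2^{-6}\mu\le\mu'\le\mu$. If $\mu'\ge2$, such a term is $O(\zeta\|\na W_{\mu'}\|_2)$ in $L^{3/2}\subset\dot H^{-1/2}$. If $\mu'=1$, which forces $\la\lesssim1$, we move the derivative off $Z'$ by Leibniz' rule. This produces one more term, which is $O(\zeta\|W_1\|_3)$ in $\dot H^{-1}$. By \eqref{boot} and \eqref{env},
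\[
\ep^{-1/4}\|\zeta e_\la\|_{L^{4/3}}\lesssim_K\ka\la^{-10},\qquad
\ep^{-1/2}\|\zeta\|_{L^4}\|W_1\|_{L^4L^3}\lesssim_K\ep^{1/4}\|W\|_{L^\infty L^2}^{1/2}\|\na W_1\|_{L^2L^2}^{1/2}\lesssim\ka .
\]
So $N'_\la$ contributes $O_K(\ka\la^{-10})$ to the right-hand side of \eqref{Str1}.

The same holds for $\cV_\la$, as a source of type $f_3$. For $\la\ge2$ this follows from \eqref{visc}. For $\la=1$ we use
\[
\|\rho^{-1}\cL u\|_{\dot H^{-1}}\lesssim(\|\rho^{-1}\|_\infty+\|\na\rho^{-1}\|_3)\|\na u\|_2 .
\]

We remove $N_\la$ by a normal form. In $\Pi_{\si'}N_\la$, we decompose both inputs with the projectors $\Pi_\si$ and replace each product by $T_{1/(i\Phi)}$. Call the result $B_\la$. Lemma \ref{lemphase} applies to every term, and \eqref{NF} gives
\[
(\pt+i\si'\Lambda)B_\la=-\Pi_{\si'}N_\la+B'_\la,
\]
where in $B'_\la$ one input is replaced by the corresponding part of $G$. By Lemma \ref{lembil}, each term defines a bilinear map $L^6\times L^2\to L^2$ of norm $O(\nu^4\mu)$. When $\nu\approx\mu$, the roles of the two inputs can be exchanged. Hence
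\[
\|B_\la\|_2\lesssim S\sum_{\la\lesssim\mu\lesssim\la_*}\mu\|W_\mu\|_2\lesssim\ka\la^{-9}S .
\]
In $B'_\la$ we put $G$ in $L^2$, except when it is the low frequency input of a pair $\nu\ll\mu$. In that case $\mu\approx\la$, and we use \eqref{G6}. We obtain
\[
\|B'_\la\|_2\lesssim S\sum_{\la\lesssim\mu\lesssim\la_*}\mu\|G_\mu\|_2+(g+\la\sqrt{\ep g})e_\la .
\]
By \eqref{G2} and \eqref{env}, it follows that $\|B'_\la\|_{L^1L^2}\lesssim_K\ka\la^{-8}$.

We now apply \eqref{Str1} to $F=W_\la^{\si'}+B_\la$, whose source term is $B'_\la+\Pi_{\si'}(N'_\la+\cV_\la)$. The bounds above and \eqref{env} give
\[
\|F(0)\|_2+\sqrt\ep\|\na F\|_{L^2L^2}+\|B_\la\|_{L^2L^6}\lesssim\ka\la^{-8}.
\]
Therefore $\|U_\la\|_{L^2L^6}\lesssim_K\ka\la^{5/6-8}$. It remains to multiply by $\la^6$ and sum.
\end{proof}

The acoustic modes above $\la_*$ are only bounded in the norm $H(n)$, since the incompressible part feeds them. Dispersion on short time intervals makes them small.

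\begin{prop}\label{propH}
Assume \eqref{boot}, the hypotheses of Theorem \ref{thmK} and $\delta\le\ka$. Then
\[
\|(h,w)^H\|_{L^4L^6}\lesssim_K\ka^{1/6}\ep^{3/4},\qquad\|\na w^H\|_{L^2L^3}\lesssim_K\sqrt\ep .
\]
\end{prop}

\begin{proof}
All sums are over $\la>\la_*$. By \eqref{weights}, \eqref{both} and \eqref{En},
\[
\sup_t\sum\la\|W_\la\|_2^2\lesssim_K\ep^2,\qquad\sum\la\|e_\la\|_{L^2}^2\lesssim_K\ep .
\]
The second claim follows, since $H^{1/2}\subset L^3$. Let $A_\la=(h,w)_\la$. We apply \eqref{Str2} to $W_\la^{\pm1}$, with $\|G_\la\|_2\lesssim\ka e_\la+\|\cV_\la\|_2$. The hypotheses and \eqref{visc} give
\[
\sum\la^2\|A_\la(0)\|_2^2\lesssim\delta^2\la_*^{-22}\lesssim\ka^2\ep,\qquad\sum\la\|\cV_\la\|_{L^2L^2}^2\lesssim\ka^2\ep .
\]
We deduce that $\sum\la\|A_\la\|_{L^2L^6}^2\lesssim_K\ka^{2/3}\ep$. By the Littlewood-Paley, Cauchy-Schwarz and Bernstein inequalities,
\[
\|(h,w)^H\|_6^4\lesssim\Big(\sum\la\|A_\la\|_6^2\Big)\Big(\sum\la\|A_\la\|_2^2\Big).
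\]
The time integral of the right-hand side is $\lesssim_K\ka^{2/3}\ep^3$.
\end{proof}

\subsection{The incompressible part}

\begin{prop}\label{propv}
Under the assumptions of Proposition \ref{propH}, $\|v\|_{L^4L^6}\le\big(K+O_K(\ka^{1/6})\big)\ep^{3/4}$.
\end{prop}

\begin{proof}
\emph{Step 1: the acoustic flow.} We introduce the fields
\[
\bar w=w^L+\big(\cP^\perp(\vr u-\vr^Lw^L)\big)^L,\qquad\psi=\bar w\cdot\na E^L-\big(\cP^\perp(\vr^Lw^L)\big)^L .
\]
Since $\bar w\in C([0,T],H^\infty)$, it has a smooth flow $X(t,y)$ with $X(0,y)=y$. The continuity and Poisson equations give $\pt E=-w-\cP^\perp(\vr u)$. Hence $(\pt+\bar w\cdot\na)(x+E^L)=\psi$, that is,
\begin{equation}\label{flowid}
X(t,y)-y=E^L(0,y)-E^L(t,X(t,y))+\int_0^t\psi(s,X(s,y))\,ds .
\end{equation}
Since $\cP^\perp(\vr u)=\cM G$, the bound \eqref{G2} and Proposition \ref{propS} give $\|\bar w\|_{L^2W^{3,6}}\lesssim_K\ka$. Therefore $\|\psi\|_{L^1W^{3,3}}\lesssim_K\ka^2$.

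Let $\|f\|_*=\|f\|_\infty+\|\na f\|_3$; this is an algebra norm. As long as $\|DX-\mathrm{Id}\|_*\le1/2$, the chain rule gives $\|\na(f\circ X)\|_*\lesssim\|\na f\|_*$. We differentiate \eqref{flowid} and use a continuity argument to get
\begin{equation}\label{flow}
\sup_{[0,T]}\|DX-\mathrm{Id}\|_*\lesssim\|E\|_{L^\infty H^3}+\|\psi\|_{L^1W^{3,3}}\lesssim_K\ka .
\end{equation}
Moreover $\vr u-\vr^Lw^L=\vr(v+w^H)+\vr^Hw^L$, so that
\begin{equation}\label{ubar}
\|u-\bar w-v\|_6\lesssim\|w^H\|_6+\ka\zeta .
\end{equation}

\smallskip
\emph{Step 2: change of variables.} For a vector field $F$, let $X^*F=DX^\top(F\circ X)$ be its pull-back as a one-form. Let $M=(\det DX)^{-1}DX^\top DX$ and $\omega=\curl v$. We use the classical identities
\begin{gather*}
X^*\na f=\na(f\circ X),\qquad X^*\curl F=M\curl X^*F,\qquad\dv(M^{-1}X^*v)=0,\\
X^*(\omega\times F)=(\curl X^*v)\times\big(DX^{-1}(F\circ X)\big),\qquad
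\pt X^*v=X^*\big(\pt v+\omega\times\bar w+\na(\bar w\cdot v)\big).
\end{gather*}
Set $a=\cP X^*v$ and $\Omega=\curl a=\curl X^*v$. The third identity gives $X^*v-a=\cP^\perp\big((\mathrm{Id}-M^{-1})X^*v\big)$. Hence, by \eqref{flow},
\begin{equation}\label{av}
\|a-v\circ X\|_6\lesssim_K\ka\|v\|_6,\qquad\|a\|_6=(1+O_K(\ka))\|v\|_6 .
\end{equation}
Note also that $\|v\|_6=\|\Pi_0Z\|_6\lesssim\zeta$.

Since $\cL u=-\curl\omega+2\na\dv w$, the momentum equation reads, modulo gradients,
\[
\pt v+\omega\times u=-\ep\rho^{-1}\curl\omega+2\ep\vartheta\na\dv w .
\]
The operator $\cP X^*$ kills gradients. Applying it, we find
\begin{equation}\label{eqa}
\pt a-\ep\Delta a+\cP\dv(a\otimes a)=\cP(f_1+f_2+f_3),\qquad a(0)=\cP u_0,
\end{equation}
where
\begin{align*}
f_1&=\ep\big(\curl\Omega-(\rho\circ X)^{-1}M\curl(M\Omega)\big)+2\ep(\vartheta\circ X)\na\big((\dv w^H)\circ X\big),\\
f_2&=\Omega\times z,\qquad z=a-DX^{-1}\big((u-\bar w)\circ X\big),\\
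f_3&=2\ep X^*(\vartheta\na\dv w^L).
\end{align*}
Since $\dot W^{1,3/2}\subset L^3$, multiplication by $f$ has norm $\lesssim\|f\|_*$ on $\dot W^{1,3/2}$, and by duality on $\dot W^{-1,3}$. We also have $\|M-\mathrm{Id}\|_*+\|\vartheta\circ X\|_*\lesssim_K\ka$. Therefore
\[
\|f_1\|_{\dot W^{-1,3}}\lesssim_K\ka\ep\big(\|\na a\|_3+\|\na w^H\|_3\big).
\]
By \eqref{ubar}, \eqref{av} and Proposition \ref{propH}, we have $\|z\|_{L^4L^6}\lesssim_K\ka^{1/6}\ep^{3/4}$. By \eqref{acinfty} and Proposition \ref{propS},
\[
\|f_3\|_{L^1L^3}\lesssim\ep\|\vr\|_{L^2L^6}\|S\|_{L^2}\lesssim_K\ka^2\ep .
\]

\smallskip
\emph{Step 3: comparison with $V$.} Let $\mathbf a(\tau)=\ep^{-1}a(\tau/\ep)$ and $\mathbf f_j(\tau)=\ep^{-2}f_j(\tau/\ep)$ for $\tau\in[0,\ep T]$. They satisfy \eqref{eqa} with viscosity one and $\mathbf a(0)=V(0)$. Moreover $\|\mathbf a\|_{L^4L^6}\lesssim K$. Step 2, Proposition \ref{propH} and H\"older's inequality in Lorentz spaces give
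\[
\mathcal F:=\|\mathbf f_1\|_{L^{2,4}\dot W^{-1,3}}+\|\mathbf f_2\|_{L^{4/3,4}L^2}+\|\mathbf f_3\|_{L^1L^3}\lesssim_K\ka^{1/6}\big(1+\|\na\mathbf a\|_{L^{2,4}L^3}\big).
\]
As $L^2\subset L^{2,4}$ and $\|\mathbf a\otimes\mathbf a\|_{L^2L^3}\lesssim K^2$, Lemma \ref{lemheat} gives $\|\na\mathbf a\|_{L^{2,4}L^3}\lesssim K^2+\mathcal F$. All these norms are finite, so $\mathcal F\lesssim_K\ka^{1/6}$ for small $\ka$.

Let $d=\|\mathbf a-V\|_6$ and $k=\|\mathbf a\|_6+\|V\|_6$. Applying Lemma \ref{lemheat} to $\mathbf a-V$, we get
\[
\|d\|_{L^4(0,\tau)}\le C\mathcal F+C\|kd\|_{L^2(0,\tau)},\qquad0\le\tau\le\ep T .
\]
We cut $[0,\ep T]$ into $O(K^4)$ intervals $[\tau_i,\tau_{i+1}]$ on which $C\|k\|_{L^4}\le1/2$. Then $\|d\|_{L^4(0,\tau_{i+1})}\lesssim\mathcal F+K\|d\|_{L^4(0,\tau_i)}$, and by induction $\|d\|_{L^4}\lesssim_K\ka^{1/6}$. Since $\|V\|_{L^4L^6}\le K$, the claim follows from \eqref{av}.
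\end{proof}

\subsection{End of the proof}
We may assume that $\delta>0$. We take $\ka=2C_1\delta^{2/9}$, with $C_1$ as in \eqref{En}, and we choose $\delta_0$ small in terms of $K$. The quantities in \eqref{boot} are continuous in $T$, and \eqref{boot} holds for small $T$. Whenever it holds, \eqref{En} and Propositions \ref{propS}, \ref{propH} and \ref{propv} give
\[
\cE_\ell\le\ka/2,\qquad\|S\|_{L^2}\le1/2,\qquad\|\zeta\|_{L^4}\le2K\ep^{3/4}.
\]
Thus \eqref{boot} holds on the whole lifespan. In particular $\|W\|_{H^3}$ stays small, and the solution is global.

The bounds \eqref{concl2} follow from \eqref{acinfty} and Propositions \ref{propS} and \ref{propv}. To prove \eqref{concl1}, we apply Proposition \ref{propenergy} to the admissible weights $m_\la=\la^3\min(\la,\mu)^{s-3}$ and let $\mu\to\infty$. This proves Theorem \ref{thmK}, and hence Theorem \ref{thmmain}. \qed

\section{Proof of Theorem \ref{thmsharp}}

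We first find incompressible flows that amplify the $\dot H^s$ norm. We then concentrate them at a scale where the Mach number is small.

\begin{lem}\label{lemamp}
Let $s\ge3$ and $A\ge1$. There are $T>0$ and a solution $V\in C^1([0,T],H^\infty)$ of \eqref{NS} with
\[
\|V(0)\|_{\dot H^{1/2}}\le R_*+1/A,\qquad\|V(T)\|_{\dot H^s}>A^2\|V(0)\|_{\dot H^s}>0 .
\]
\end{lem}

\begin{proof}
Suppose first that $R_*<\infty$. There is a mild solution with $\|V(0)\|_{\dot H^{1/2}}<R_*+1/A$ and finite lifespan $T^*$. It does not belong to $L^4((0,T^*),\dot H^1)$, see \cite[Section 3]{RuS}. After a small shift in time, we may assume that $V(0)\in\dot H^k$ for all $k\ge1/2$. Let $V^\flat=e^{t\Delta}V(0)$. The energy estimate
\[
\frac d{dt}\|V-V^\flat\|_2\le\|\na V^\flat\|_\infty\|V-V^\flat\|_2+\|V^\flat\|_6\|\na V^\flat\|_3
\]
shows that $V-V^\flat$ is bounded in $L^2$ on $[0,T^*)$. If $V$ were bounded in $\dot H^s$, it would then be bounded in $\dot H^1$, which is impossible. So the second inequality of the lemma holds for some $T<T^*$.

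To obtain finite energy, we replace $V(0)$ by $\mathbf 1_{|D|>1/j}V(0)\in H^\infty$. This increases no homogeneous Sobolev norm. For large $j$, the new solutions exist on $[0,T]$, take values in $H^\infty$, and converge to $V$ in $C([0,T],\dot H^{1/2})$. The strict inequality persists by lower semicontinuity of the $\dot H^s$ norm.

Suppose now that $R_*=\infty$, so that the first inequality is void. Choi and Jeong \cite[Theorem 1.5]{CJ} constructed a global smooth axisymmetric solution $\mathsf v$ of the incompressible Euler equations on $\R^3$, with initial vorticity in $C_c^\infty$, whose vorticity is unbounded in time in $C^\alpha$ for every $\alpha>0$. Its energy is conserved, so $\|\mathsf v(t)\|_{\dot H^s}$ is unbounded. Choose $T'$ with $\|\mathsf v(T')\|_{\dot H^s}>A^2\|\mathsf v(0)\|_{\dot H^s}$.

The Navier-Stokes solution $\mathsf v^\theta$ with viscosity $\theta$ and the same datum is global and smooth, because $R_*=\infty$. By the $L^2$ energy estimate for the difference, $\mathsf v^\theta(T')\to\mathsf v(T')$ in $L^2$ as $\theta\to0$. By lower semicontinuity, $V(t)=\theta^{-1}\mathsf v^\theta(t/\theta)$ and $T=\theta T'$ have the required property for small $\theta$.
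\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Fix $A$, and let $V$ be given by Lemma \ref{lemamp}. Let $\pi\in C^1([0,T],H^\infty)$ be its pressure. Constants may now depend on $V$. Define $\la>0$ by $\ep\la^{s-1/2}\|V(0)\|_{\dot H^s}=1/A$. Then $\la\to\infty$ and $\ep\la\to0$ as $\ep\to0$. We set
\[
\bar v(t,x)=\ep\la V(\ep\la^2t,\la x),\qquad\bar\pi(t,x)=(\ep\la)^2\pi(\ep\la^2t,\la x),\qquad t_\ep=T/(\ep\la^2).
\]
The pair $(\bar v,\bar\pi)$ solves the incompressible equations with viscosity $\ep$ on $[0,t_\ep]$. The datum $u_0=\bar v(0)$ satisfies
\[
\|u_0\|_{\dot H^s}=1/A,\qquad\|u_0\|_2\to0,\qquad\ep^{-1}\|u_0\|_{\dot H^{1/2}}\le R_*+1/A .
\]
We claim that, for small $\ep$, the solution of \eqref{NSP} with data $(1,u_0)$ satisfies
\begin{equation}\label{claim}
\sup_{t<T_\ep}\|(\vr,E,u)(t)\|_{H^s}>A .
\end{equation}

Suppose that this fails along a sequence $\ep\to0$. By \eqref{phys}, $\|\vr\|_2\le\|u_0\|_2\to0$, and interpolation gives $\|\vr\|_\infty\to0$ uniformly in time. So $1/2\le\rho\le2$ and $T_\ep=\infty$. Let $z=u-\bar v$, and consider the usual relative energy $\cH=\frac12\int(\rho|z|^2+\vr^2+|E|^2)$. We have
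\[
\rho(\pt+u\cdot\na)z+\rho(\na\vr-E)-\ep\cL z=\rho\na\bar\pi-\rho z\cdot\na\bar v-\ep\vr\Delta\bar v .
\]
We multiply by $z$ and use the continuity equation, $\dv\bar v=0$ and $\vr E=\dv(E\otimes E)-\frac12\na|E|^2$. This gives
\[
\frac d{dt}\Big(\cH-\int\vr\bar\pi\Big)\le\int(E\otimes E-\rho z\otimes z):\na\bar v-\ep\int\vr\,\Delta\bar v\cdot z-\int\vr\,(\pt+\bar v\cdot\na)\bar\pi .
\]
By scaling, we have on $[0,t_\ep]$
\[
\|\na\bar v\|_\infty+\ep\|\Delta\bar v\|_\infty\le C/t_\ep,\qquad
\|\bar\pi\|_2+t_\ep\|(\pt+\bar v\cdot\na)\bar\pi\|_2\le C(\ep\la)^2\la^{-3/2}.
\]
Since $\cH(0)=0$, Gr\"onwall's lemma yields $\cH(t_\ep)^{1/2}\le C(\ep\la)^2\la^{-3/2}$. Hence the rescaled velocity $u^\sharp(y)=(\ep\la)^{-1}u(t_\ep,y/\la)$ satisfies $\|u^\sharp-V(T)\|_2\le C\ep\la\to0$. By lower semicontinuity,
\[
\liminf\|u(t_\ep)\|_{\dot H^s}=\liminf\frac{\|u^\sharp\|_{\dot H^s}}{A\|V(0)\|_{\dot H^s}}\ge\frac{\|V(T)\|_{\dot H^s}}{A\|V(0)\|_{\dot H^s}}>A .
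\]
This contradiction proves \eqref{claim}.

We finally let $A=A(\ep)$ tend to infinity slowly enough. The resulting data tend to $0$ in $H^s$, the suprema in \eqref{claim} tend to infinity, and $\limsup\ep^{-1}\|u_0^\ep\|_{\dot H^{1/2}}\le R_*$. The lower limit is at least $R_*$, since otherwise \eqref{concl1} would hold along a subsequence.
\end{proof}

\section{Appendix}

We start with the classical composition estimate, see \cite[Chapter 2]{BCD}, in the form needed for our weights.

\begin{lem}\label{lemcomp}
Let $f$ be a fixed smooth function near $0$ with $f(0)=0$, and let $\sqrt2\,m_\la\le m_{2\la}\le2^{13}m_\la$. If $\|\vr\|_\infty$ is small enough, then
\[
\|f(\vr)\|_{H(m)}\lesssim\big(|f'(0)|+\|\vr\|_\infty\big)\|\vr\|_{H(m)}.
\]
\end{lem}

\begin{proof}
Let $A=|f'(0)|+\|\vr\|_\infty$. We have $f(\vr)=\sum_\la\theta_\la\vr_\la$, where $\theta_\la=\int_0^1f'(P_{\le\la}\vr-t\vr_\la)\,dt$ satisfies $\|\partial^\alpha\theta_\la\|_\infty\le C_\alpha A\la^{|\alpha|}$. Hence $\|P_\mu(\theta_\la\vr_\la)\|_2\lesssim A\min(1,\la/\mu)^{14}\|\vr_\la\|_2$, and Schur's test applies.
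\end{proof}

\begin{proof}[Proof of Lemma \ref{lembil}]
We write $\cK F(x)=\iint k(y,z)f(x-y)F(x-z)\,dy\,dz$, where $k$ is the inverse Fourier transform of $\beta$. By Plancherel's theorem,
\[
\big\|\jb y^2\jb{\mu z/\nu}^3k\big\|_{L^2(\R^6)}\lesssim B(\nu\mu)^{3/2}.
\]
Also $\|\jb y^{-2}f(x-y)\|_{L^2_y}\lesssim\|f\|_6$. For $j=0,1$, the Cauchy-Schwarz inequality then gives
\[
\iint|z|^j|k(y,z)||f(x-y)||F(x-z)|\,dy\,dz\lesssim B(\nu\mu)^{3/2}\Big(\frac\nu\mu\Big)^j\|f\|_6\big\|\jb{\mu z/\nu}^{-2}F(x-z)\big\|_{L^2_z}.
\]
The $L^2_x$ norm of the last factor is $C(\nu/\mu)^{3/2}\|F\|_2$. The case $j=0$ is the first claim. The case $j=1$ shows that $\|[\cK,b]\|\lesssim B\nu^4\mu^{-1}\|f\|_6\|\na b\|_\infty$. Now
\[
[\cK,b\,p(D)]=[\cK,b]\,p(D)+b\,[\cK,p(D)],
\]
and $\|p(D)\|\lesssim\mu$. The last commutator has symbol $\beta(\eta,\xi)(p(\xi)-p(\xi+\eta))\in\Sigma(B\nu)$, so the first claim applies to it.
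\end{proof}

\begin{proof}[Proof of Lemma \ref{lemphase}]
We have $\jb\eta\in\Sigma(\nu)$ and $\jb\xi\in\Sigma(\mu)$. Moreover $\jb{\xi+\eta}-\jb\xi\in\Sigma(\nu)$. This follows from Taylor's formula if $\nu\ll\mu$, and from the boundedness of all derivatives of positive order if $\nu\approx\mu$.

If $\nu\ll\mu$ and $\si\ne\si'$, then $\Phi\in\Sigma(\mu)$ and $|\Phi|\ge\mu/10$, so $1/\Phi\in\Sigma(1/\mu)$. If $\si=\si'=0$, then $1/\Phi=\pm\jb\eta^{-1}\in\Sigma(1)$. For $\si\si'\ne0$, we use Heron's formula:
\[
-\prod_{\pm,\pm}\big(\jb{\xi+\eta}\pm\jb\xi\pm\jb\eta\big)=4\jb\xi^2\jb\eta^2-(2\xi\cdot\eta-1)^2=|\Psi|^2,
\]
where $\Psi=\big(\sqrt3,\sqrt2\xi,\sqrt2\eta,\sqrt2(\xi+\eta),2\xi\times\eta\big)$. On $\mathcal O_{\nu\mu}$ we have $|\Psi|\gtrsim\mu$, and
\[
|\partial_\eta^\alpha\partial_\xi^\gamma\Psi|\lesssim\mu(\nu/\mu)^{|\gamma|}\lesssim|\Psi|(\nu/\mu)^{|\gamma|}\qquad\text{for }(\alpha,\gamma)\ne0 .
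\]
Hence $|\Psi|^{-2}\in\Sigma(\mu^{-2})$. Two of the four factors in the product belong to $\Sigma(\nu)$, the other two belong to $\Sigma(\mu)$, and one of the four is $\pm\Phi$. The product of the remaining three belongs to $\Sigma(\nu\mu^2)$. Dividing it by $|\Psi|^2$, we conclude that $1/\Phi\in\Sigma(\nu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CJ} K. Choi and I.-J. Jeong, \emph{On vortex stretching for anti-parallel axisymmetric flows}, arXiv:2110.09079.

\bibitem{Da} R. Danchin, \emph{Zero Mach number limit in critical spaces for compressible Navier-Stokes equations}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

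\bibitem{DM} R. Danchin and P. B. Mucha, \emph{A Lagrangian approach for the incompressible Navier-Stokes equations with variable density}, Comm. Pure Appl. Math. 65 (2012).

\bibitem{Fu} M. Fujii, \emph{Low Mach number limit of the global solution to the compressible Navier-Stokes system for large data in the critical Besov space}, arXiv:2210.08743.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier-Stokes initial value problem. I}, Arch. Rational Mech. Anal. 16 (1964).

\bibitem{Ga} I. Gallagher, \emph{Profile decomposition for solutions of the Navier-Stokes equations}, Bull. Soc. Math. France 129 (2001), 285--316.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, \emph{Asymptotics and stability for global solutions to the Navier-Stokes equations}, Ann. Inst. Fourier 53 (2003).

\bibitem{GMP} P. Germain, N. Masmoudi and B. Pausader, \emph{Nonneutral global solutions for the electron Euler-Poisson system in three dimensions}, SIAM J. Math. Anal. 45 (2013).

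\bibitem{Guo} Y. Guo, \emph{Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$}, Comm. Math. Phys. 195 (1998).

\bibitem{HY} F. Hou and H. Yin, \emph{Long time solutions of quasilinear Klein-Gordon equations with small weakly decaying initial data}, arXiv:2302.10384.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{The Euler-Poisson system in 2D: global stability of the constant equilibrium solution}, Int. Math. Res. Not. (2013).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{LMZ} H.-L. Li, A. Matsumura and G. Zhang, \emph{Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\R^3$}, Arch. Ration. Mech. Anal. 196 (2010).

\bibitem{MNO} S. Machihara, K. Nakanishi and T. Ozawa, \emph{Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation}, Rev. Mat. Iberoamericana 19 (2003).

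\bibitem{MN} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. 20 (1980).

\bibitem{RS} F. Rousset and C. Sun, \emph{Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021); arXiv:1911.08978.

\bibitem{RuS} W. Rusin and V. \v Sver\'ak, \emph{Minimal initial data for potential Navier-Stokes singularities}, J. Funct. Anal. 260 (2011); arXiv:0911.0500.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Su} C. Sun, \emph{Long-term regularity of two dimensional Navier-Stokes-Poisson equations}, arXiv:2011.07993.

\bibitem{Wa} Y. Wang, \emph{Decay of the Navier-Stokes-Poisson equations}, J. Differential Equations 253 (2012).

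\bibitem{Zh} F. Zheng, \emph{Long-term regularity of the periodic Euler-Poisson system for electrons in 2D}, arXiv:1802.04369.

\end{thebibliography}

\end{document}
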